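\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\sh}{\mathtt h}
\newcommand{\sH}{\mathtt H}
\newcommand{\sA}{\mathtt A}
\numberwithin{equation}{section}

\begin{document}

\title[On the settlement time of proof-of-stake protocols]
{On the settlement time of longest-chain proof-of-stake protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{settlement time} of a longest-chain protocol is the time after which no adversary can change the next entry of the ledger. We study its law for proof-of-stake protocols in the standard model of forks with network delay $\Delta$. For $\Delta=0$ we find its generating function and the exact error exponent. At a small honest advantage $\varepsilon$ this exponent is asymptotic to $2\varepsilon^2/\log(1/\varepsilon)$; the known bounds were of orders $\varepsilon^3$ and $\varepsilon^2$. For every $\Delta$ we show that, at a small distance $\mu$ from the security threshold, the settlement time is asymptotically exponential with mean $\sigma^2\log(1/\mu)/(2\mu^2)$, where $\sigma$ is explicit, and we give matching bounds on its whole tail. Under proof-of-work the mean is $O(\mu^{-2})$, so proof-of-stake is slower by an unbounded factor.
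\end{abstract}

\maketitle

\section{Introduction}

A longest-chain protocol maintains a ledger by electing random leaders, who are asked to append a block to the longest chain they have seen. Under proof-of-work a dishonest leader obtains one block per election. Under proof-of-stake it can \emph{equivocate}, that is, use one election on any number of competing chains. The subject of this paper is the law of the \emph{settlement time} $T_s$ of a proof-of-stake protocol: the number of time slots needed until the first block after slot $s$ is beyond dispute, whatever the adversary does. The tail $\P(T_s>k)$ is the risk taken by a user who waits for $k$ slots, and its exponential rate of decay is the \emph{error exponent}.

Suppose first that there is no network delay and that each slot has a single leader, who is honest with probability $(1+\varepsilon)/2$. Nakamoto's private attack \cite{Nak}, in which the adversary grows one secret chain, shows that the exponent is at most $-\frac12\log(1-\varepsilon^2)\sim\varepsilon^2/2$. For proof-of-work this is the true value (see \cite{Dembo}). Whether equivocation, also known as the nothing-at-stake problem, makes proof-of-stake intrinsically slower has been a basic question since the first security proofs \cite{KRDO,PS}, which gave errors $\exp(-\Omega(\sqrt k))$. Blum, Kiayias, Moore, Quader \& Russell \cite{BKMQR} settled the dependence on $k$ by proving the bound $\exp(-\Omega(\varepsilon^3k))$. Kiayias, Quader \& Russell \cite{KQR} allowed several honest leaders per slot and obtained $\exp(-\Omega(\min\{\varepsilon^3,\varepsilon^2p_\sh\}k))$, where $p_\sh$ is the probability of a single honest leader. Both papers also give algorithms that evaluate the error for given $k$. They leave the exponent undetermined, even in order of magnitude.

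When messages can be delayed by $\Delta$ slots, the exact security threshold was found by Dembo \emph{et al.}\ \cite{Dembo} and by Ga\v zi, Kiayias \& Russell \cite{GKR}. Ga\v zi, Ren \& Russell \cite{GRR} developed numerical bounds on the error for proof-of-stake, and Cao \& Guo \cite{CG} found an optimal attack for proof-of-work. To our knowledge, the rate at which the proof-of-stake settlement time grows near the threshold was not known for any $\Delta$.

We determine this rate for every $\Delta$, including its constant, and we determine the exponent for all parameter values when $\Delta=0$. In the simplest setting above, neither of the known bounds is sharp: the exponent is
\begin{equation}\label{eq:intro}
\frac{2\varepsilon^2}{\log(1/\varepsilon)+O(1)}.
\end{equation}
We also prove that the private attack never attains the optimal exponent. As an application we compare the two types of protocol. For every $\Delta$ the logarithm disappears when equivocation is ruled out, so proof-of-stake is indeed intrinsically slower.

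The proofs combine two lines of work. On the combinatorial side, settlement is tied to special honest slots: the pivots of \cite{PS}, the Catalan slots of \cite{KQR} and the Nakamoto blocks of \cite{Dembo}. These are, up to local conditions, points of increase of a random walk. On the probabilistic side, we search for a point of increase by successive trials, as Burdzy \cite{Burdzy} did for Brownian motion. The cost of a failed trial depends on the joint law of its duration and its supremum. We compute this law by an Esscher transform at first-passage times and a scale function, a technique used for the drawdown of spectrally negative L\'evy processes by Avram, Kyprianou \& Pistorius \cite{AKP} and Mijatovi\'c \& Pistorius \cite{MP}. The reciprocal of the scale function, which appears in the answer, also governs Bertoin's criterion \cite{Bertoin} for the existence of points of increase. The logarithm in \eqref{eq:intro} is related to the one in Peres's estimate \cite{Peres} for symmetric walks.

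Section~\ref{sec:prel} describes the model and the associated random walk. The main results are stated in Section~\ref{sec:main}, the comparison with proof-of-work is made in Section~\ref{sec:pow}, and the main results are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

We use the model of forks of \cite{KRDO,Praos,BKMQR,KQR}. Fix an integer $\Delta\ge0$. The leader schedule is an i.i.d.\ sequence $w_1,w_2,\ldots$ with values $\bot,\sh,\sH,\sA$, taken with probabilities $p_\bot,p_\sh,p_\sH,p$. The four symbols stand for no leader, one honest leader, several honest leaders, and an adversarial leader. Slots of type $\sh$ or $\sH$ are \emph{honest}, and $q=p_\sh+p_\sH$. Our standing assumptions are
\[
p>0,\qquad \kappa:=p_\bot^{\Delta}\,p_\sh>0,\qquad \mu:=\frac{q}{1+q\Delta}-p>0,
\]
where $0^0=1$. The security threshold is $\mu=0$. In statements about $\mu\downarrow0$ we fix $\Delta$ and $\kappa_0>0$ and allow all laws with $\kappa\ge\kappa_0$. Implied constants then depend only on $\Delta$ and $\kappa_0$, and we write $L=\log(1/\mu)$.

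A \emph{fork at time $t$} is a finite rooted tree whose vertices, called blocks, have labels in $\{0,\ldots,t\}$. Writing $d(v)$ for the depth of $v$, and calling a block honest if its label is, we require the following.
\begin{itemize}
\item[(F1)] The root has label $0$, and labels increase strictly away from the root.
\item[(F2)] The number of blocks with label $u\in[1,t]$ is zero if $w_u=\bot$, one if $w_u=\sh$, at least one if $w_u=\sH$, and arbitrary if $w_u=\sA$.
\item[(F3)] If honest blocks $v,v'$ have labels $u,u'$ with $u+\Delta<u'$, then $d(v)<d(v')$.
\end{itemize}
A \emph{chain} is a path from the root to a block, and its length is the depth of that block. It is \emph{viable at time $t'\le t$} if its labels are at most $t'$ and its length is at least the depth of every honest block with label at most $t'-\Delta$. By (F3), the parent of an honest block with label $u$ ends a chain that is viable at time $u-1$.

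We say that $s\ge0$ is \emph{settled at time $t\ge s$} if, in every fork at time $t$, any two chains viable at time $t$ (equal or not) share a block with label greater than $s$. Equivalently, in each fork these chains all have one and the same first block after slot $s$. Put
\[
T_s=\min\{k\ge1:\ s\text{ is settled at all times }t\ge s+k\}.
\]
For $\Delta=0$, being unsettled is the event, studied in \cite{BKMQR,KQR}, that the relative margin is non-negative.

Let $t_1$ be the first honest slot and $t_{j+1}$ the first honest slot after $t_j+\Delta$. These slots are called \emph{pacers}. Let $N(u,t]$ and $A(u,t]$ count the pacers and the adversarial slots in $(u,t]$. Define a walk and its \emph{drawdown} by
\[
X_t=N(0,t]-A(0,t],\qquad Y_t=\max_{0\le u\le t}X_u-X_t .
\]
The steps of $X$ lie in $\{-1,0,1\}$, and the upward steps occur exactly at pacers. A slot $c\ge1$ is a \emph{ladder slot} if $X_u<X_c$ for all $u<c$. It is a \emph{point of increase} if, in addition, $X_t\ge X_c$ for all $t\ge c$.

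The \emph{rounds} $(t_j,t_{j+1}]$, $j\ge1$, carry i.i.d.\ words: $\Delta$ unconstrained slots, followed by all slots up to the next honest one. A round is \emph{clean} if its word is $\bot^\Delta\sh$, which has probability $\kappa$. Let $\zeta$ be the length of a round and $\eta\le1$ the increment of $X$ over it. Then $\E\zeta=\Delta+1/q$ and $\E\eta=\mu\E\zeta$, and we set
\[
\sigma^2=\frac{\operatorname{Var}\eta}{\E\zeta}
=\frac{\Delta p(1-p)+p/q+p^2/q^2}{\Delta+1/q}.
\]
Let $(Z_j,S_j)_{j\ge0}$ be the random walk from $(0,0)$ with steps distributed as $(\zeta,\eta)$, and let $\tau_n=\min\{j:S_j=n\}$. After any stopping time that is a pacer, the elapsed time and the increment of $X$ at subsequent pacers form an independent copy of $(Z,S)$.

The joint transform of a round is
\begin{equation}\label{eq:M}
M(\gamma,y)=\E[\e^{\gamma\zeta-y\eta}]
=\frac{q\,\e^{\gamma(\Delta+1)-y}(1-p+p\e^y)^\Delta}{1-\e^\gamma(p_\bot+p\e^y)},
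\end{equation}
with the value $\infty$ if the denominator is not positive. It is increasing in $\gamma$, strictly convex in $y$, and tends to infinity at both ends of its domain in $y$. Put
\[
\gamma_0=\sup\{\gamma:\ \min_yM(\gamma,y)<1\}\in(0,\infty).
\]
This is the Cram\'er rate of $\P(X_t\le0)$, and hence the exponent of the private attack. For $0\le\gamma<\gamma_0$ the equation $M(\gamma,y)=1$ has two roots, which we denote by $x$ and $x+\delta$, with $\delta>0$. The function $x=x(\gamma)$ increases continuously from $x(0)=0$, the larger root decreases continuously, and $\delta=\delta(\gamma)\downarrow0$ as $\gamma\uparrow\gamma_0$.

Under the Esscher transform $\P^\gamma$ the rounds are i.i.d.\ with law weighted by $\e^{\gamma\zeta-x\eta}$. The walk $S$ then has mean step $m=m(\gamma)=-\partial_yM(\gamma,x)>0$, and $\e^{-\delta S_j}$ is a $\P^\gamma$-martingale. Since $S$ does not skip levels upwards,
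\begin{equation}\label{eq:esscher}
\E[\e^{\gamma Z_{\tau_n}};E]=\e^{nx}\,\P^\gamma(E)
\end{equation}
for $n\ge0$ and every event $E$ determined by the first $\tau_n$ rounds. The \emph{scale function} of $S$ under $\P^\gamma$ is
\[
W_\gamma(n)=\P^\gamma\big(\inf\nolimits_jS_j>-n\big),\qquad n\ge1 .
\]
We shall use the classical relations
\begin{equation}\label{eq:ballot}
1-W_\gamma(n)\le\e^{-\delta n},\qquad \P^\gamma(S_j\ge1\text{ for all }j\ge1)=m .
\end{equation}
The first is the maximal inequality for $\e^{-\delta S_j}$. For the second, time reversal identifies $\P^\gamma(S_1,\ldots,S_j\ge1)$ with the $j$th increment of $\E^\gamma[\max_{i\le j}S_i]$, and this expectation is asymptotic to $mj$. Conditioning on the first step gives $\sum_{n\ge1}\e^{-yn}W_\gamma(n)=m/(M(\gamma,x-y)-1)$ for $y>0$, so $W_\gamma$ can be read off from \eqref{eq:M}.

As $\mu\downarrow0$, the variables $|\eta|\le\zeta$ have uniformly exponential tails, and $\sigma^2$ stays bounded away from $0$ and $\infty$. For $\gamma=O(\mu^2)$ and $y=O(\mu)$, Taylor's formula gives $\log M(\gamma,y)=(\gamma-\mu y+\sigma^2y^2/2)\E\zeta+O(\mu^3)$. Hence $\gamma_0\sim\mu^2/(2\sigma^2)$ and, uniformly in $0\le\gamma\le\mu^2/(4\sigma^2)$,
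\begin{equation}\label{eq:roots}
x=\frac{\mu(1-\omega)}{\sigma^2}+O(\mu^2),\quad
\delta=\frac{2\mu\omega}{\sigma^2}+O(\mu^2),\quad
m=\mu\omega\,\E\zeta+O(\mu^2),
\end{equation}
where $\omega=(1-2\sigma^2\gamma/\mu^2)^{1/2}$.

We also need a standard fact about terminating renewal processes. Consider i.i.d.\ trials that succeed with positive probability. Suppose that a failed trial has a positive integer duration, with transform $\Phi(\gamma)=\E[\e^{\gamma\cdot\text{duration}};\text{failure}]$. Let $U_\Phi$ be the total duration of the failures before the first success. If $\Phi(\gamma)=1$ and $\Phi$ is finite near $\gamma$, then exponential tilting gives
\begin{equation}\label{eq:tilt}
\e^{\gamma k}\,\P(U_\Phi>k)=\E^*[\e^{-\gamma O_k}],\qquad k\ge0,
\end{equation}
where $O_k$ is the overshoot over $k$ of the renewal process with the tilted durations. Lorden's inequality \cite{Lorden} bounds $\E^*O_k$ by the ratio of the second and first moments of a step. With Jensen's inequality this yields
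\begin{equation}\label{eq:lund}
\exp\big(-\gamma\Phi''(\gamma)/\Phi'(\gamma)\big)\le\e^{\gamma k}\,\P(U_\Phi>k)\le1 .
\end{equation}
The upper bound holds trivially for $k<0$ as well.

Finally, let $s+I_s$ be the first ladder slot after $s$. The next lemma controls the advantage that the adversary can build up before slot $s$.

\begin{lem}\label{lem:I}
For $s\ge0$ and $0\le\gamma<\gamma_0$,
\[
\E[\e^{\gamma I_s}]\le\e^{3x}\,\frac{1-\e^{-\delta(0)}}{1-\e^{x-\delta(0)}}<\infty .
\]
\end{lem}

\begin{proof}
The time $I_s$ is the time $X$ takes to gain $Y_s+1$ after $s$. Let $t'$ be the first pacer after $s$. Let $(\zeta',\eta')$ describe the round that would follow $s$ if $s$ were a pacer; this pair is independent of $Y_s$. We have $t'-s\le\zeta'$ and $\eta'\le X_{t'}-X_s\le1$. Applying \eqref{eq:esscher} at $t'$ and then these inequalities, we get
\[
\E[\e^{\gamma I_s}]\le\E[\e^{\gamma\zeta'+x(Y_s+1-\eta')}]=\E[\e^{x(Y_s+1)}].
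\]
Let $G(u,t]$ be the largest number of honest slots in $(u,t]$ at mutual distances greater than $\Delta$. The disjoint windows $[t_j,t_j+\Delta]$ cover all honest slots, so $N(u,t]\le G(u,t]\le N(u,t]+1$. Thus $Y_s\le1+\max_{u\le s}(A(u,s]-G(u,s])$. By reversing $w_1,\ldots,w_s$, we see that this maximum is stochastically at most $-\inf_tX_t=1-\inf_jX_{t_j}$. As $X_{t_1}$ is stochastically at least $\eta$, it follows that $Y_s$ is stochastically at most $2-\inf_jS_j$. Now use \eqref{eq:ballot} with $\gamma=0$, and note that $x<\delta(0)$.
\end{proof}

\section{The law of the settlement time}\label{sec:main}

\subsection{Arbitrary delay}
For $0\le\gamma<\gamma_0$ define, with the value $\infty$ allowed,
\begin{align}
V(\gamma)&=\e^x(1-m)+m(\e^x-1)\sum_{n\ge1}\e^{nx}\Big(\frac1{W_\gamma(n)}-1\Big),\label{eq:V}\\
\Psi(\gamma)&=\e^{2x}+\kappa^2\e^{2\gamma(\Delta+1)}\big(V(\gamma)-1\big).\label{eq:Psi}
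\end{align}

\begin{theorem}\label{thm:delay}
The equations $V(\gamma)=1$ and $\Psi(\gamma)=1$ have unique roots $\gamma_+$ and $\gamma_-$, respectively, and $0<\gamma_-<\gamma_+<\gamma_0$. There are constants $C_\pm\in(0,\infty)$ such that
\begin{equation}\label{eq:main}
C_+\e^{-\gamma_+k}\le\P(T_s>k)\le C_-\e^{-\gamma_-k}\qquad\text{for all }s,k\ge0 .
\end{equation}
As $\mu\downarrow0$ one can take $C_\pm=1+O(1/L)$, and
\begin{equation}\label{eq:gammapm}
\frac1{\gamma_\pm}=\frac{\sigma^2}{2\mu^2}\Big(\log\frac1\mu+O(1)\Big).
\end{equation}
\end{theorem}

\begin{remarks}
(i) The upper bound covers an adversary who knows the whole schedule in advance. The attack behind the lower bound uses no information about future slots. Foreknowledge can therefore affect only the $O(1)$ term in \eqref{eq:gammapm}.

(ii) Since $\gamma_+<\gamma_0$, this attack is exponentially more likely to succeed than the private attack, for all admissible parameters.

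(iii) For $\Delta\ge1$ and fixed $\mu$ the theorem confines the rate of decay to $[\gamma_-,\gamma_+]$. We do not identify its exact value in that case.
\end{remarks}

\begin{cor}\label{cor:exp}
As $\mu\downarrow0$, the following hold uniformly in $s$.
\begin{itemize}
\item[(i)] The variable $2\mu^2T_s/(\sigma^2L)$ converges in law to a standard exponential variable, and $\E T_s=\sigma^2(L+O(1))/(2\mu^2)$.
\item[(ii)] Uniformly in $\alpha\in(0,1/2]$, the least $k$ with $\P(T_s>k)\le\alpha$ equals
\[
\frac{\sigma^2}{2\mu^2}\Big(\log\frac1\mu+O(1)\Big)\log\frac1\alpha .
\]
\end{itemize}
\end{cor}

\begin{proof}
For (i), rescale \eqref{eq:main} and sum it over $k$. The least $k$ in (ii) lies between $\gamma_+^{-1}\log(C_+/\alpha)$ and $1+\gamma_-^{-1}\log(C_-/\alpha)$.
\end{proof}

\subsection{The synchronous case}
For $\Delta=0$ the law is explicit. Put $a=p/q<1$ and
\[
F(g)=\sum_{n\ge1}\frac{a^ng^{3n-1}}{1-a^ng^{2n}}+\frac{p_\sH}{p_\sh(1-ag^2)},\qquad 1\le g<a^{-1/3}.
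\]
The function $(g-1)F(g)$ increases continuously from $0$ to $\infty$. Let $g_*$ be the point at which it equals $1$.

\begin{theorem}\label{thm:sync}
Let $\Delta=0$. If $1\le g<g_*$ and $\e^{-\gamma}=p_\bot+pg+q/g$, then
\begin{equation}\label{eq:gf}
\E[\e^{\gamma T_s}]=\frac{(1-a)\,\E[g^{Y_s+1}]}{(1-ag^2)\big(1-(g-1)F(g)\big)} .
\end{equation}
The error exponent is
\[
\gamma_*=-\log(p_\bot+pg_*+q/g_*),
\]
and $\e^{\gamma_*k}\,\P(T_s>k)$ has a finite positive limit as the integer $k$ tends to infinity. If $p=(1-\varepsilon)/2$ and $q=(1+\varepsilon)/2$, then as $\varepsilon\downarrow0$, uniformly in $p_\sh\in(0,q]$,
\begin{equation}\label{eq:gstar}
\gamma_*=\frac{2\varepsilon^2}{\log(1/\varepsilon)+p_\sH/p_\sh}\Big(1+O\Big(\frac1{\log(1/\varepsilon)}\Big)\Big).
\end{equation}
\end{theorem}

\begin{remarks}
(i) Here $Y$ is a reflected lazy simple random walk. The factor $\E[g^{Y_s}]$ increases from $1$ at $s=0$ to $(1-a)/(1-ag)$ as $s\to\infty$.

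(ii) Let $p_\bot=p_\sH=0$, so that $\e^{-\gamma_0}=2\sqrt{pq}$. For $p=0.3$ one finds $g_*\approx1.219$ and $\gamma_*\approx0.062$, whereas $\gamma_0\approx0.087$. As $p\downarrow0$, the equation for $g_*$ forces $g_*\to\infty$ and $ag_*^3\to1/2$. Hence $\e^{-\gamma_*}\sim(2p)^{1/3}$ and $\gamma_*/\gamma_0\to2/3$, so the gap persists for weak adversaries.
\end{remarks}

\section{Application: proof-of-stake versus proof-of-work}\label{sec:pow}

A \emph{proof-of-work fork} is a fork in which each adversarial slot labels at most one block. Define $\widehat T_s$ in the same way as $T_s$, using only these forks. The schedule and the delay are unchanged, so the difference between $T_s$ and $\widehat T_s$ is due to equivocation alone.

\begin{theorem}\label{thm:pow}
There are constants $C_1,C_2,C_3>0$, depending only on $\Delta$ and $\kappa_0$, such that for all sufficiently small $\mu$ and all $s,k\ge0$,
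\[
\P(\widehat T_s>k)\le C_1\e^{-C_2\mu^2k}
\qquad\text{and}\qquad
\frac{\E T_s}{\E\widehat T_s}\ge C_3\log\frac1\mu .
\]
\end{theorem}

The private attack shows that the order $\mu^2$ cannot be improved. Exponential decay at fixed $\mu>0$ is known \cite{GKR}. To obtain the dependence on $\mu$ we use the following counting lemma. An honest slot $u$ is called \emph{crowded} if $w_u=\sH$ or if $[u-\Delta,u)$ contains an honest slot. A clean round contains no crowded slot.

\begin{lem}\label{lem:pow}
Suppose that a proof-of-work fork at time $t\ge s$ has two chains, viable at time $t$, that share no block with label greater than $s$. Then there are $n\ge0$ and $0\le u_0<\cdots<u_n\le u_{n+1}=t$ such that $u_0\le s$, the slots $u_1,\ldots,u_n$ are crowded, and
\[
X_{u_{j+1}}\le X_{u_j}+\Delta+2,\qquad 0\le j\le n .
\]
\end{lem}

\begin{proof}
Let $u_0$ and $d_0$ be the label and depth of the last common block that is honest or the root. Let $d_1<\cdots<d_n$ be the depths greater than $d_0$ at which both chains have honest blocks, and let $d_{n+1}-1$ be the length of the shorter chain. For $1\le j\le n$ the two blocks at depth $d_j$ are distinct, and by (F3) their labels differ by at most $\Delta$. The larger label $u_j$ is therefore crowded.

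Fix $0\le j\le n$. At each depth strictly between $d_j$ and $d_{j+1}$, one of the chains has an adversarial block with label in $(u_j-\Delta,u_{j+1}]$. These labels are distinct, so
\[
A(u_j,u_{j+1}]\ge d_{j+1}-d_j-1-\Delta .
\]
Choose one block for each pacer in $(u_j+\Delta,u_{j+1}-\Delta)$. By (F3), and by viability when $j=n$, their depths are distinct and lie strictly between $d_j$ and $d_{j+1}$. At most two pacers of $(u_j,u_{j+1}]$ have been left out, so $N(u_j,u_{j+1}]\le d_{j+1}-d_j+1$. Subtracting the two estimates completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pow}]
Put $B=\Delta+3$, $e_0=s+I_s$ and $\ell_i=X_{e_0}+iB$. Trial $i\ge0$ starts at a pacer $e_i$ with $X_{e_i}=\ell_i$. Let $f_i$ be the next time at which $X=\ell_{i+1}$. There are three cases.
\begin{itemize}
\item[(a)] The $B$ rounds after $e_i$ are not all clean. The trial fails, and $e_{i+1}=f_i$.
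\item[(b)] They are clean, but $X$ drops below $\ell_{i+1}$ after $f_i$. The trial fails, and $e_{i+1}$ is the first return to $\ell_{i+1}$ after this drop.
\item[(c)] They are clean, and $X\ge\ell_{i+1}$ from $f_i$ onwards. The trial succeeds.
\end{itemize}
A failure is known at the stopping time $e_{i+1}$. By \eqref{eq:ballot}, the index $i_*$ of the first success is therefore geometric with parameter $\kappa^Bm(0)$, which is of order $\mu$.

We claim that $s+\widehat T_s\le f_{i_*}$. Otherwise Lemma~\ref{lem:pow} applies at some $t\ge f_{i_*}$. We show by induction on $i\le i_*$ that $X_{u_j}\le\ell_i$ whenever $u_j\le e_i$. This holds for $i=0$ because $e_0$ is a ladder slot. In case (a) we have $X\le\ell_{i+1}$ on $[e_i,e_{i+1}]$, which gives the induction step. In cases (b) and (c), consider the first $u_j$ that exceeds $e_i$. It is crowded or equal to $t$, so $u_j\ge f_i$. By the lemma and the induction hypothesis, $X_{u_j}\le\ell_i+\Delta+2<\ell_{i+1}$. In case (b) it thus occurs no earlier than the drop. As $X\le\ell_{i+1}$ from the drop until $e_{i+1}$, the induction continues. In case (c), that is, for $i=i_*$, we have a contradiction. This proves the claim.

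Take $\gamma=\mu^2/(4\sigma^2)$. By \eqref{eq:roots}, both $x$ and $\delta(0)-x$ are of order $\mu$, so $\E[\e^{\gamma I_s}]=O(1)$ by Lemma~\ref{lem:I}. Let $(Z,S)$ be the walk started at $e_0$. At the pacer $f_{i_*}$ its value is $(f_{i_*}-e_0,B(i_*+1))$. Hence
\[
\P(\widehat T_s>k)\le\P\Big(I_s>\frac k2\Big)+\P\Big(B(i_*+1)>\frac{\gamma k}{4x}\Big)
+\P\Big(\sup_j\e^{\gamma Z_j-xS_j}\ge\e^{\gamma k/4}\Big).
\]
The first term is $O(\e^{-\gamma k/2})$. The second is at most $(1-\kappa^Bm(0))^{\gamma k/(4xB)-1}$, where $\gamma/x$ is of order $\mu$. The third is at most $\e^{-\gamma k/4}$, because $\e^{\gamma Z_j-xS_j}$ is a $\P$-martingale. This proves the tail bound. It implies $\E\widehat T_s=O(\mu^{-2})$, and the second assertion follows from Corollary~\ref{cor:exp}.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:delay}}
Steps (1) and (2) are deterministic and place $s+T_s$ between two kinds of points of increase. They adapt the margin recursion of \cite{BKMQR,KQR} and the Nakamoto block argument of \cite{Dembo}; for $\Delta=0$ their content is essentially in \cite{KQR}. Step (3) computes the law of a failed attempt to find a point of increase. Step (4) deduces \eqref{eq:main}, and Step (5) treats the limit $\mu\downarrow0$.

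\smallskip
\emph{Step (1).} Let $c_s$ be the first point of increase $c>s$ with $w_c=\sh$; it exists almost surely by Step (4). We show that
\begin{equation}\label{eq:attack}
T_s\ge c_s-s .
\end{equation}
We build a fork slot by slot, giving each honest block with label $t$ the depth $N(0,t]$. This respects (F3), since $(u,u']$ contains a pacer whenever $u,u'$ are honest and $u+\Delta<u'$. We maintain two chains, which coincide up to time $s$. The \emph{lead} of a chain at time $t$ is its length minus $N(0,t]$. The rules for a non-empty slot $t$ are as follows.
\begin{itemize}
\item If $t$ is adversarial, extend both chains, by the same block if $t\le s$ and by different blocks if $t>s$.
\item If $t$ is honest but not a pacer, add a sibling of a block of the last pacer.
\item If $t$ is a pacer and neither chain had lead $0$ at time $t-1$, attach a block to the vertex of depth $N(0,t]-1$ on the longer chain, leaving both chains unchanged. If exactly one chain had lead $0$, extend that chain.
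\item If $t$ is a pacer and both chains had lead $0$, extend both by the same block if $t\le s$. If $t>s$, extend both by different blocks when $w_t=\sH$, and extend only one when $w_t=\sh$.
\end{itemize}
The larger lead increases by one at adversarial slots and decreases by one at pacers, unless it is zero. It therefore equals $Y_t\ge0$, and in particular the third rule can always be carried out.

Let $D_t$ be the smaller lead, so that $D_s=Y_s\ge0$. It can pass from $0$ to $-1$ only at a ladder slot of type $\sh$, and while it is negative its increments are those of $-X$. Suppose that $D_{c_s-1}<0$, and let $u\in(s,c_s)$ be the last such passage before $c_s$. For $u\le t<c_s$ we have $D_t=-1-(X_t-X_u)<0$, so $X_t\ge X_u$. For $t\ge c_s$ we have $X_t\ge X_{c_s}>X_u$. Thus $u$ is a point of increase of type $\sh$, contrary to the choice of $c_s$.

Hence $D_{c_s-1}\ge0$, and both chains are viable at time $c_s-1$. They share no block after slot $s$, which proves \eqref{eq:attack}.

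\smallskip
\emph{Step (2).} Suppose that $c>s$ satisfies one of the following conditions:
\begin{itemize}
\item[(A)] $\Delta=0$, $w_c=\sh$, and $c$ is a point of increase;
\item[(B)] $c-\Delta-1$ is a ladder slot, the next two rounds are clean, and $c+\Delta+1$ is a point of increase.
\end{itemize}
We show that
\begin{equation}\label{eq:defence}
T_s\le c+\Delta-s .
\end{equation}
In both cases $c$ is a pacer of type $\sh$, and no other honest slot lies within distance $\Delta$ of it. Fix a fork at a time $t\ge c+\Delta$, and let $v_c$ be its block with label $c$. Let $v$ be the root or an honest block, with label $u<c$. Then
\begin{equation}\label{eq:LR}
d(v)+A(u,c]<d(v_c),\qquad
A(c,t']\le N(c,t'-\Delta]\quad\text{for }t'\ge c+\Delta .
\end{equation}

Under (A), these follow from $d(v_c)-d(v)\ge N(u,c]$ and $X_u<X_c\le X_{t'}$. Under (B) we have $u\le c-\Delta-1$. If equality holds, then $A(u,c]=0$ and $d(v)<d(v_c)$ by (F3). Otherwise $X_c-X_u\ge2$. All pacers in $(u,c]$, except possibly the first, exceed $u+\Delta$, so
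\[
d(v_c)-d(v)\ge N(u,c]-1>A(u,c].
\]
For the second inequality under (B), note that $A(c,c+\Delta]=0$. If $t'>c+\Delta$, then $X_{t'}\ge X_c+1$, so $A(c,t']\le N(c,t']-1\le N(c,t'-\Delta]$.

Now suppose that some chain avoiding $v_c$ is viable at a time $t'\in[c+\Delta,t]$, and choose the chain and $t'$ so that $t'$ is minimal. The chain has no honest block with label $u'\ge c$. Indeed, such a label would exceed $c+\Delta$, and the parent of that block would end a chain that avoids $v_c$ and is viable at time $u'-1<t'$. Let $v$, with label $u<c$, be the last honest block of the chain, or the root if there is none. By \eqref{eq:LR} the length of the chain is at most
\[
d(v)+A(u,t']<d(v_c)+N(c,t'-\Delta].
\]
By (F3), the right-hand side is at most the depth of a block of the last pacer in $[c,t'-\Delta]$. This contradicts viability. Hence every chain viable at time $t$ contains $v_c$, and \eqref{eq:defence} follows.

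\smallskip
\emph{Step (3).} Start the walk $(Z,S)$ at a ladder slot $c$ that is a stopping time, and let $\nu=\inf\{j\ge1:S_j\le0\}$. Between pacers $X$ does not increase, and at a pacer it rises by one. So $c$ is a point of increase exactly when $\nu=\infty$. Put
\[
J=1+\sup_{0\le j<\nu}S_j,\qquad R=Z_{\tau_J}\quad\text{on }\{\nu<\infty\}.
\]
In terms of the drawdown, $J$ is the first $n$ such that $Y$ reaches $n$ while the maximum of $X$ equals $X_c+n-1$. If $\nu<\infty$, then $c+R$ is the first ladder slot after $X$ has dropped below $X_c$, and $[c,c+R)$ contains no point of increase. We claim that
\begin{equation}\label{eq:R}
\E[\e^{\gamma R};\nu<\infty]=V(\gamma),\qquad 0\le\gamma<\gamma_0 .
\end{equation}

The event $\{J=n\}=\{\tau_{n-1}<\nu<\tau_n\}$ is determined by the first $\tau_n$ rounds. By \eqref{eq:esscher}, the left-hand side of \eqref{eq:R} equals $\E^\gamma[\e^{xJ};J<\infty]$. The Markov property at $\tau_n$ and \eqref{eq:ballot} give $m=\P^\gamma(J>n)W_\gamma(n)$ for $n\ge1$. Therefore
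\[
\P^\gamma(J<\infty)=1-m,\qquad
\P^\gamma(n<J<\infty)=m\Big(\frac1{W_\gamma(n)}-1\Big).
\]
Inserting $\e^{xJ}=\e^x+(\e^x-1)\sum_{1\le n<J}\e^{nx}$ yields \eqref{eq:R}.

We next bound the scale function from the other side. Under $\P^\gamma$, the number $1-\eta$ of adversarial slots in a round is the sum of two independent terms. One is at most $\Delta$. The other, $\xi$, is geometric on $\{0,1,\ldots\}$ with ratio $r=p\e^{\gamma+x}/(1-p_\bot\e^\gamma)$, and $r\e^\delta<1$ because $\E^\gamma[\e^{-\delta\eta}]=1$. By lack of memory, given that $S$ enters $(-\infty,-n]$, its distance below $-n$ on entry is stochastically at most $\Delta+\xi$. Stop the martingale $\e^{-\delta S_j}$ at this entry. Before entry it is bounded, and it tends to $0$ if there is no entry. Hence
\[
1\le(1-W_\gamma(n))\,\e^{\delta(n+b)},\qquad\text{where}\quad
b=\Delta+\frac1\delta\log\frac{1-r}{1-r\e^\delta}.
\]
Together with \eqref{eq:ballot}, this gives
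\begin{equation}\label{eq:W}
\frac1{\e^{\delta(n+b)}-1}\le\frac1{W_\gamma(n)}-1\le\frac1{\e^{\delta n}-1},\qquad n\ge1 .
\end{equation}

\smallskip
\emph{Step (4).} By \eqref{eq:W}, $V(\gamma)$ is finite if and only if $x<\delta$. The function $x-\delta$ is continuous and strictly increasing, negative at $0$ and positive near $\gamma_0$. It thus has a unique zero $\gamma_1<\gamma_0$. By \eqref{eq:R} and monotone convergence, $V$ increases continuously and strictly on $[0,\gamma_1)$ from $1-m(0)$ to $\infty$. So $\gamma_+$ exists, is unique, and is less than $\gamma_1$.

Apply Step (3) at $s+I_s$, and again at $c+R$ after each failure at $c$. By the strong Markov property, the first point of increase after $s$ is $s+I_s+U_V$. Thus $T_s\ge U_V$ by \eqref{eq:attack}. The lower bound in \eqref{eq:main} now follows from \eqref{eq:lund}, with
\[
C_+=\exp\big(-\gamma_+V''(\gamma_+)/V'(\gamma_+)\big).
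\]

For the upper bound we use a different trial, also started at a ladder slot. If the next two rounds are not both clean, the trial fails, and it ends when $X$ has gained $2$. If they are clean, they end at a ladder slot $c'$ after $2(\Delta+1)$ slots. The trial then succeeds if $c'$ is a point of increase; otherwise it fails and ends at $c'+R$. Each failed trial ends at a ladder slot, by which time the failure is known. By \eqref{eq:esscher} and \eqref{eq:R}, its duration has transform
\[
\big(\e^{2x}-\kappa^2\e^{2\gamma(\Delta+1)}\big)+\kappa^2\e^{2\gamma(\Delta+1)}V(\gamma)=\Psi(\gamma).
\]
So $\Psi$ is strictly increasing where finite, with $\Psi(0)=1-\kappa^2m(0)<1$ and $\Psi(\gamma_+)=\e^{2x(\gamma_+)}>1$. This gives the unique root $\gamma_-\in(0,\gamma_+)$.

Run these trials from $s+I_s$. The first success produces a slot satisfying (B), which is in particular a point of increase of type $\sh$. By \eqref{eq:defence} we have $T_s\le I_s+U_\Psi+2\Delta+1$, with $I_s$ and $U_\Psi$ independent. The upper bound in \eqref{eq:main} follows from \eqref{eq:lund}, with
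\[
C_-=\e^{\gamma_-(2\Delta+1)}\sup_s\E[\e^{\gamma_-I_s}],
\]
which is finite by Lemma~\ref{lem:I}.

\smallskip
\emph{Step (5).} If $\delta\downarrow0$, $0\le x\le\delta/2$, and $b\ge0$ stays bounded, then
\begin{equation}\label{eq:sum}
\sum_{n\ge1}\frac{\e^{nx}}{\e^{\delta(n+b)}-1}=\frac{\log(1/\delta)+O(1)}{\delta}.
\end{equation}
Indeed, the $n$th term is $1/(\delta(n+b))+O(1)$ for $n\le1/\delta$, and $O(\e^{-\delta n/2})$ for larger $n$.

Let $\mu\downarrow0$, and write $\gamma=2z\mu^2/(\sigma^2L)$ with $0\le z\le3$. By \eqref{eq:roots}, uniformly in $z$,
\[
x=\frac{2\mu}{\sigma^2L}\big(z+O(L^{-1})\big),\qquad
\delta=\frac{2\mu}{\sigma^2}\big(1+O(L^{-1})\big),\qquad
\frac{m}{m(0)}=1+O(L^{-1}).
\]
Moreover $r=p/(p+q)+O(\mu)\le1/2+O(\mu)$, so $b=O(1)$. By \eqref{eq:W} and \eqref{eq:sum}, the series in \eqref{eq:V} equals $(L+O(1))/\delta$. Its product with $\e^x-1$ is therefore $z+O(1/L)$. Since $x=O(m(0)/L)$, we obtain
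\begin{equation}\label{eq:lin}
\frac{V(\gamma)-1}{m(0)}=z-1+O(1/L),\qquad
\frac{\Psi(\gamma)-1}{\kappa^2m(0)}=z-1+O(1/L).
\end{equation}
Both roots thus occur at $z=1+O(1/L)$, which is \eqref{eq:gammapm}.

It remains to estimate the constants. As $x/\delta(0)=O(1/L)$, Lemma~\ref{lem:I} gives $C_-=1+O(1/L)$. Put $\gamma=\gamma_+$. Convexity gives $\gamma V'(\gamma)\ge V(\gamma)-V(0)=m(0)$. Since $V''$ is increasing by \eqref{eq:R}, Taylor's formula and \eqref{eq:lin} give
\[
\tfrac12\gamma^2V''(\gamma)\le V(2\gamma)-V(\gamma)-\gamma V'(\gamma)\le V(2\gamma)-1-m(0)=O(m(0)/L).
\]
Hence $C_+=1+O(1/L)$.\qed

\subsection{Proof of Theorem~\ref{thm:sync}}
Let $\Delta=0$. By \eqref{eq:attack} and case (A) of \eqref{eq:defence}, we have $T_s=c_s-s$. Given $X$, the honest slots are independently of type $\sh$ with probability $\theta=p_\sh/q$. We search for $c_s$ starting from $s+I_s$. At a ladder slot of type $\sH$ we move on to the next ladder slot, and at one of type $\sh$ we apply Step (3) above. This shows that $T_s=I_s+U_\Phi$, with independent terms, where
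\[
\Phi(\gamma)=\theta V(\gamma)+(1-\theta)\e^x .
\]

Write $g=\e^x$. By \eqref{eq:M}, the equation $M(\gamma,x)=1$ reads $\e^{-\gamma}=p_\bot+pg+q/g$. Its two roots in $g$ have product $1/a$. Hence $\e^{-\delta}=ag^2=:\rho$, and $\gamma\in[0,\gamma_1)$ corresponds to $g\in[1,a^{-1/3})$. Under $\P^\gamma$ the process $X$ is a lazy simple random walk whose downward and upward probabilities have ratio $\rho$. The walk $S$ enters $(-\infty,-n]$ if and only if $X$ falls $n+1$ below its starting point. So $m=1-\rho$ and $W_\gamma(n)=1-\rho^{n+1}$, and \eqref{eq:V} becomes
\[
V(\gamma)=\rho+(1-\rho)(g-1)\sum_{n\ge1}\frac{g^{n-1}\rho^n}{1-\rho^n}.
\]
Consequently
\[
1-\Phi(\gamma)=\theta(1-ag^2)\big(1-(g-1)F(g)\big).
\]
Formula \eqref{eq:gf} follows, since $\E[\e^{\gamma U_\Phi}]=(1-\Phi(0))/(1-\Phi(\gamma))$ and, by \eqref{eq:esscher}, $\E[\e^{\gamma I_s}]=\E[g^{Y_s+1}]$ when $\Delta=0$.

We also see that $\Phi(\gamma_*)=1$ and that $\Phi$ is finite near $\gamma_*$. The words $\sA\sh\sh$ and $\sA\sA\sh\sh\sh$ give failed trials of durations $3$ and $5$, so the law of the duration is aperiodic. By \eqref{eq:tilt} and the renewal theorem, $\e^{\gamma_*k}\,\P(U_\Phi>k)$ has a positive limit. It is bounded by $1$, and $\E[\e^{\gamma_*I_s}]<\infty$. Dominated convergence therefore gives a finite positive limit for $\e^{\gamma_*k}\,\P(T_s>k)$.

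Finally, let $p=(1-\varepsilon)/2$ and $q=(1+\varepsilon)/2$, so that $\mu=\varepsilon$ and $\log(1/a)=2\varepsilon+O(\varepsilon^3)$. Put $x=\log g_*$. Whatever the value of $p_\sh$,
\[
\frac1{g_*-1}=F(g_*)\ge\sum_{n\ge1}\frac{a^n}{1-a^n},
\]
so $x=O(\varepsilon/L)$ by \eqref{eq:sum}. Hence $\delta=\log(1/a)-2x=2\varepsilon(1+O(1/L))$. A second application of \eqref{eq:sum}, now to $F(g_*)$, gives
\[
\frac1x=\frac{L+p_\sH/p_\sh}{2\varepsilon}\big(1+O(1/L)\big).
\]
Since $\e^{-\gamma_*}=\cosh x-\varepsilon\sinh x$, we have $\gamma_*=\varepsilon x(1+O(1/L))$, and \eqref{eq:gstar} follows.\qed

\end{document}
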